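\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Rk}{\mathcal{R}_k}
\newcommand{\Gt}{\widetilde{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\title[An Averaging Argument for Sono's Sieve]{An Averaging Argument for Sono's Multidimensional Sieve of $E_2$-Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds of Goldston, Panidapu, and Schettler for gaps between several products of two distinct primes. Averaging a test function over all of its dilations removes the simplex from Sono's integrals and leaves a few elementary constants that do not depend on the dimension. Two functions with small integer coefficients then replace eight numerically optimized polynomials, and the remaining arithmetic can be checked on a pocket calculator. Three of the unconditional bounds improve.
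\end{abstract}

\maketitle

\section{Introduction}

Goldston, Pintz, and Y{\i}ld{\i}r{\i}m \cite{GPY} showed that consecutive primes are infinitely often much closer together than average. Zhang \cite{Zhang} obtained bounded gaps, and the multidimensional sieve of Maynard \cite{May} and Tao, refined in \cite{Pol}, places any given number of primes in an interval of bounded length.

These methods give much shorter intervals for $E_2$-numbers, the products of two distinct primes. List them as $q_1<q_2<\cdots$ and put
\[G_\nu=\liminf_{n\to\infty}(q_{n+\nu}-q_n).\]
Given $0<\eta\le 1/4$ and a large $N$, an $E_2$-number $p_1p_2$ is \emph{sifted} if $N^\eta<p_1\le N^{1/2}<p_2$. The corresponding gap $\Gt_\nu$ is measured among integers of size about $N$. It is the least $h$ such that, for some fixed $\eta$ and arbitrarily large $N$, an interval $[n,n+h]$ with $N\le n\le 2N$ contains $\nu+1$ sifted $E_2$-numbers. A finite set of integers is \emph{admissible} if it omits a residue class modulo every prime, and \emph{$E_2$-admissible} if it omits one modulo every product of two primes, equal or not. The least diameters of such sets with $k$ elements are $H(k)$ and $G(k)$, respectively.

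Goldston, Graham, Pintz, and Y{\i}ld{\i}r{\i}m \cite{GGPY} proved that every $\Gt_\nu$ is finite and that $\Gt_1\le 6$. Sono \cite{Sono} adapted the multidimensional sieve to $E_2$-numbers and obtained $\Gt_2\le12$ conditionally. Goldston, Panidapu, and Schettler proved $\Gt_2\le 32$ in \cite{GPS22}, and in \cite{GPS24} they used Sono's sieve to reach the following theorem. For large $\nu$, Zhao \cite{Zhao} has recently shown that $G_\nu\le\exp((\pi+o(1))\sqrt\nu)$.

\begin{theorem}[Goldston, Panidapu, and Schettler, \cite{GPS24}]\label{main}
The entries of Table~\ref{gaps} hold under the hypotheses heading their columns. Here Elliott-Halberstam means $\mathrm{BV}[1,\mathcal P]$ together with $\mathrm{BV}[1,\widetilde{\mathcal E}_2]$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|c|c}
 & \multicolumn{2}{c|}{Hardy-Littlewood} & Elliott-Halberstam & Unconditional\\
$\nu$ & $G_\nu=$ & $\Gt_\nu=$ & $\Gt_\nu\le$ & $\Gt_\nu\le$\\ \hline
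1 & $G(2)=1$ & $H(2)=2$ & $H(3)=6$ & $H(3)=6$\\
2 & $G(3)=2$ & $H(3)=6$ & $H(5)=12$ & $H(10)=32$\\
3 & $G(4)=4$ & $H(4)=8$ & $H(10)=32$ & $H(23)=94$\\
4 & $G(5)=5$ & $H(5)=12$ & $H(16)=60$ & $H(49)=240$\\
5 & $G(6)=6$ & $H(6)=16$ & $H(25)=110$ & $H(102)=576$\\
6 & $G(7)=8$ & $H(7)=20$ & $H(37)=168$ & $H(225)=1440$
\end{tabular}
\medskip
\caption{Gaps for $\nu+1$ Successive $E_2$-Numbers}\label{gaps}
\end{table}

The contribution of \cite{GPS24} is the eight entries with $\nu\ge3$ in the last two columns. Their proof evaluates Sono's integrals on symmetric polynomials, as sums of hypergeometric values with up to seven indices. It then solves eight eigenvalue problems by computer, producing $131$ rational coefficients with denominators of about twenty digits.

We start from the same earlier results as \cite{GPS24}: Sono's theorem, the cases $\nu\le2$, and the tabulated values of $H(k)$. We obtain all eight entries from one inequality, Theorem~\ref{criterion}, applied to the two functions
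\begin{equation}\label{g12}
g_1(x)=7e^{-x}+11e^{-4x}+8e^{-11x},\qquad g_2(x)=e^{-x}+5e^{-8x}.
\end{equation}
In fact we get the stronger unconditional bounds
\begin{equation}\label{better}
\Gt_4\le H(48),\qquad \Gt_5\le H(94),\qquad \Gt_6\le H(191).
\end{equation}

Our test functions are
\begin{equation}\label{FT}
F_T(x_1,\dots,x_k)=\psi\bigl(T(1-x_1-\cdots-x_k)\bigr)\prod_{i=1}^k g(Tx_i),\qquad T>0.
\end{equation}
We never evaluate Sono's integrals for any one of them. We integrate over $T$, which makes the variables independent, and conclude that some $T$ does at least as well as the average.

Product test functions and their probabilistic interpretation come from \cite{May,Pol}, and Zhao \cite{Zhao} uses them in Sono's sieve as $k\to\infty$. For primes, Lewulis \cite{Lew} multiplies a product by a polynomial in $1-x_1-\cdots-x_k$ and evaluates the integrals by numerical Laplace inversion. Our integration over $T$ is modeled on the classical evaluation of Dirichlet's integral by gamma functions.

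\section{The Theorem of Sono}

Let $\mathcal P$ denote the primes and $\widetilde{\mathcal E}_2$ the sifted $E_2$-numbers, with $\eta$ arbitrary but fixed. For either set $\mathcal A$ and for $0<\theta\le1$, consider the following hypothesis.

\begin{assumption}[{$\mathrm{BV}[\theta,\mathcal A]$}]
Put $\mathcal A_N=\mathcal A\cap(N,2N]$. For all $\varepsilon,C>0$,
\[
\sum_{\substack{q\le N^{\theta-\varepsilon}\\ q\text{ squarefree}}}\max_{(a,q)=1}
\Biggl|\sum_{\substack{n\in\mathcal A_N\\ n\equiv a\ (q)}}1-\frac1{\varphi(q)}\sum_{\substack{n\in\mathcal A_N\\ (n,q)=1}}1\Biggr|\ll\frac N{\log^C N}.
\]
\end{assumption}

For $\theta=1/2$ both hypotheses hold, by the Bombieri-Vinogradov theorem and by Motohashi \cite{Mot}. We write $B=2/\theta$, so that $B=4$ unconditionally and $B=2$ under Elliott-Halberstam.

Let $\Rk$ be the simplex of points with $x_i\ge0$ and $x_1+\cdots+x_k\le1$. Let $F\not\equiv0$ be continuous and symmetric on $\Rk$, and zero elsewhere. With $x'=(x_2,\dots,x_k)$, put $F_\xi(x_1,x')=F(B\xi+(1-B\xi)x_1,x')$ and
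\begin{align*}
I_k(F)&=\int_{\Rk}F^2,\qquad J_k(F)=\int\Bigl(\int_0^1F\,dx_1\Bigr)^2dx',\\
L_k(F)&=\int_\eta^{\theta/2}\frac{\theta/2-\xi}{\xi(1-\xi)}\int\Bigl(\int_0^1F_\xi\,dx_1\Bigr)\Bigl(\int_0^1F\,dx_1\Bigr)dx'\,d\xi,\\
M_k(F)&=\int_\eta^{\theta/2}\frac{(\theta/2-\xi)^2}{\xi(1-\xi)}\int\Bigl(\int_0^1F_\xi\,dx_1\Bigr)^2dx'\,d\xi,\\
R_k(F)&=\frac{kB}{I_k(F)}\lim_{\eta\to0^+}\Bigl(\frac{\theta^2}4\log\Bigl(\frac{1-\eta}\eta\Bigr)J_k(F)-\theta L_k(F)+M_k(F)\Bigr).
\end{align*}
The next statement is Sono's criterion \cite[(6.3)]{Sono}, in the form used in \cite{GPS24}.

\begin{theorem}[Sono, \cite{Sono}]\label{sono}
Assume $\mathrm{BV}[\theta,\mathcal P]$ and $\mathrm{BV}[\theta,\widetilde{\mathcal E}_2]$, and let $\nu$ be a positive integer. Suppose that $R_k(F)>\nu$ for some $F$ given on $\Rk$ by a symmetric polynomial. Then, for a sufficiently small fixed $\eta$, every admissible set $\{h_1,\dots,h_k\}$ and every large $N$ admit an $n\in[N,2N)$ for which at least $\nu+1$ of the $n+h_i$ are sifted $E_2$-numbers. In particular, $\Gt_\nu\le H(k)$.
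\end{theorem}

The three terms in $R_k(F)$ form a square. This is used in \cite{GPS24} to show positivity, and it is the starting point of \cite{Zhao}. We need it in the following form.

\begin{lemma}\label{kernel}
We have $R_k(F)=kK_k(F)/(BI_k(F))$, where
\[
K_k(F)=\int\!\!\int_0^1\!\!\int_0^1F(x,x')F(y,x')\log\Bigl(\frac B{\max(x,y)}-1\Bigr)dx\,dy\,dx'.
\]
Moreover, Theorem~\ref{sono} holds for every continuous symmetric $F$ on $\Rk$.
\end{lemma}

\begin{proof}
For $\xi<\theta/2$ we have $(\theta/2-\xi)\int_0^1F_\xi\,dx_1=B^{-1}\int_{B\xi}^\infty F\,dx_1$, and the right side vanishes for $\xi\ge\theta/2$. Also
\begin{equation}\label{logint}
\int_t^{1/2}\frac{d\xi}{\xi(1-\xi)}=\log\frac{1-t}t.
\end{equation}
So the expression under the limit in $R_k(F)$ equals
\[
\frac1{B^2}\int_\eta^{1/2}\int\Bigl(\int_0^{B\xi}F\,dx_1\Bigr)^2dx'\,\frac{d\xi}{\xi(1-\xi)}.
\]
Write the square as a double integral over $x$ and $y$, and integrate over $\xi$ first. By \eqref{logint} with $t=\max(x,y)/B$ and dominated convergence, the limit is $K_k(F)/B^2$. The logarithm is integrable, so $K_k$ and $I_k$ are continuous under uniform convergence on $\Rk$. The last assertion follows by Weierstrass approximation and symmetrization.
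\end{proof}

\section{Explicit Lower Bounds}

From now on $k\ge2$, the norm $\|\cdot\|$ is that of $L^2(0,\infty)$, and $F_T$ is given on $\Rk$ by \eqref{FT}.

\begin{assumption}\label{shape}
We take $\psi(x)=(1+x)^2e^{-x}$, and $g$ is a finite sum of terms $\alpha e^{-ax}$ with $\alpha,a>0$. The probability density $g^2/\|g\|^2$ has mean $\mu$ and variance $\sigma^2\le\mu$.
\end{assumption}

Note that $\|\psi\|^2=21/4$ and that the density $\psi^2/\|\psi\|^2$ has mean $67/42$.

\begin{definition}
Let $(V,X,Y)$ be a random vector with density
\[
D^{-1}g(x)g(y)\psi(v)\psi(v+x-y)\qquad(v>0,\ x>y>0),
\]
where $D$ is the normalizing constant, and put $\kappa=2D/(\|g\|^2\|\psi\|^2)$. Independently of this vector, let $S$ be a sum of $k-1$ independent variables with density $g^2/\|g\|^2$. Finally, put $U=V+(1-1/B)X$.
\end{definition}

Only $S$ depends on $k$. The next lemma is the main step.

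\begin{lemma}\label{average}
Under Assumption~\ref{shape},
\[
\sup_{T>0}R_k(F_T)\ge\frac{k\kappa}{B(k\mu+67/42)}\bigl(\log B-\E\log X+\E\log(S+U)\bigr).
\]
\end{lemma}

\begin{proof}
In $I_k(F_T)$, rescale each variable by $T$, and then replace $T$ by the new variable $x_0=T-x_1-\cdots-x_k$. This gives
\begin{align*}
\int_0^\infty T^{k+1}I_k(F_T)\,dT&=\int_{(0,\infty)^{k+1}}(x_0+\cdots+x_k)\,\psi(x_0)^2\prod_{i=1}^kg(x_i)^2\,dx_0\cdots dx_k\\
&=\|\psi\|^2\|g\|^{2k}(k\mu+67/42).
\end{align*}
In $K_k(F_T)$, rescale in the same way and use the symmetry in $x$ and $y$. With $s=x_2+\cdots+x_k$, we find that $T^{k+1}K_k(F_T)$ equals
\[
2\int g(x)g(y)\psi(T-s-x)\psi(T-s-y)\log\Bigl(\frac{BT-x}x\Bigr)\prod_{i=2}^kg(x_i)^2\,dx\,dy\,dx',
\]
taken over $0<y<x<T-s$. Integrating over $T$ and substituting $v=T-s-x$ gives
\[
\int_0^\infty T^{k+1}K_k(F_T)\,dT=2D\|g\|^{2k-2}\,\E\log\frac{B(S+U)}X.
\]
The quotient of these two integrals over $T$ is at most $\sup_TK_k(F_T)/I_k(F_T)$. Now apply Lemma~\ref{kernel}.
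\end{proof}

It remains to bound $\E\log(S+U)$ from below using means and variances. Let $\e$ denote an exponential variable of mean $1$. An \emph{exponential mixture} is a variable distributed as $\Lambda\e$, where $\Lambda\ge0$ takes finitely many values and is independent of $\e$. Each summand of $S$ is one, because $g^2$ is a positive combination of exponentials. The following proof is a comparison with a noncentral $\chi^2$ variable with two degrees of freedom, for which the inequality is classical.

\begin{lemma}\label{loglemma}
Let $Z$ be the sum of $\e/2$, a nonnegative constant, and finitely many exponential mixtures, all independent. Suppose that $Z$ has mean $m>1/2$ and variance $d\le m-1/4$. Then
\[\E\log Z\ge\tfrac12\log(m^2-d).\]
\end{lemma}

\begin{proof}
We first show that an independent sum $Z'$ of nonnegative constants and exponential mixtures, with mean $b>0$ and variance $d'$, satisfies
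\begin{equation}\label{laplace}
\E e^{-sZ'}\le\exp\Bigl(-\frac{b^2s}{b+d's/2}\Bigr)\qquad(s>0).
\end{equation}
For a constant this is an equality. For $Z'=\Lambda\e$, Cauchy-Schwarz gives
\[
1-\E e^{-sZ'}=\E\frac{s\Lambda}{1+s\Lambda}\ge\frac{b^2s}{b+s\,\E\Lambda^2}=:t.
\]
Then \eqref{laplace} follows from $\log(1-t)\le-t/(1-t/2)$ and $d'=2\E\Lambda^2-b^2$. The inequality passes to independent sums because $\sum b_i^2/y_i\ge(\sum b_i)^2/\sum y_i$ for $y_i>0$.

Now put $b=\sqrt{m^2-d}\ge m-1/2$ and $\tau=m-b\in(0,1/2]$. The identity of Laplace transforms
\[
\frac1{1+s/2}=\frac1{1+\tau s}\Bigl(2\tau+\frac{1-2\tau}{1+s/2}\Bigr)
\]
shows that $\e/2$ is distributed as $\tau\e$ plus an independent exponential mixture. So $Z$ is distributed as an independent sum $\tau\e+Z'$, where $Z'$ is as above, with mean $b$ and variance $d-\tau^2=2b\tau$. Hence
\[
\E e^{-sZ}\le\frac{e^{-bu}}{1+\tau s},\qquad\text{where } u=\frac s{1+\tau s}\ \text{ and }\ \frac{du}u=\frac{ds}{s(1+\tau s)}.
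\]
By Frullani's integral,
\begin{align*}
\E\log\frac Zb&=\lim_{\varepsilon\to0^+}\int_\varepsilon^\infty\bigl(e^{-bs}-\E e^{-sZ}\bigr)\frac{ds}s\\
&\ge\lim_{\varepsilon\to0^+}\Bigl(\int_\varepsilon^\infty-\int_{\varepsilon/(1+\tau\varepsilon)}^{\infty}\Bigr)e^{-bu}\frac{du}u=0.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{criterion}
Under Assumption~\ref{shape}, put
\begin{gather*}
f(w)=\tfrac12\log\Bigl(\bigl((k-1)\mu+\tfrac12+w\bigr)^2-(k-1)\sigma^2-\tfrac14\Bigr),\\
c=\frac{\E U^2-\E U}{\E U-1/2},\qquad \omega=\frac{\E U-1/2}c.
\end{gather*}
Then
\begin{equation}\label{final}
\sup_{T>0}R_k(F_T)\ge\frac{k\kappa}{B(k\mu+67/42)}\bigl(\log B-\E\log X+(1-\omega)f(0)+\omega f(c)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Given $X$ and $Y$, the density of $V$ is $e^{-2v}$ times a polynomial in $v$ with nonnegative coefficients. A density proportional to $v^je^{-2v}$ is that of a sum of $j+1$ independent copies of $\e/2$. Splitting off one copy, we may write $U=\e/2+W$, where $W\ge0$ and $S,\e,W$ are independent. Then
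\[\E W=\E U-\tfrac12=\omega c,\qquad \E W^2=\E U^2-\E U=\omega c^2.\]
Since $\sigma^2\le\mu$, Lemma~\ref{loglemma} applies to $S+\e/2+w$ for every $w\ge0$. Conditioning on $W$ gives $\E\log(S+U)\ge\E f(W)$.

We finish with the classical Chebyshev-Markov argument. The function $2f$ is a sum of two terms $\log(w+r)$ with $r>0$, so $f'''>0$ on $[0,\infty)$. Let $q$ be the quadratic that agrees with $f$ at $0$ and is tangent to it at $c$. For $w\ge0$ we have $f(w)-q(w)=f'''(\zeta)w(w-c)^2/6\ge0$ for some $\zeta\ge0$. The two moments of $W$ now give
\[\E f(W)\ge\E q(W)=(1-\omega)q(0)+\omega q(c)=(1-\omega)f(0)+\omega f(c).\]
Insert this in Lemma~\ref{average}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We evaluate \eqref{final} for the two functions in \eqref{g12}.

\begin{proof}[Proof of Theorem~\ref{main}]
The constants $\|g\|^2$, $\mu$, and $\sigma^2$ are found by expanding $g^2$. For the others, note that $8\int_0^\infty v^j\psi(v)\psi(v+z)\,dv=Q_j(z)e^{-z}$, where
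\[
Q_0=42+38z+10z^2,\quad Q_1=67+46z+9z^2,\quad Q_2=155+88z+14z^2.
\]
Thus, for $\Phi(x)=1$, $x$, $x^2$, or $\log x$,
\[
8D\,\E\bigl(V^j\Phi(X)\bigr)=\int_0^\infty\Phi(x)g(x)\phi_j(x)\,dx,\qquad
\phi_j(x)=\int_0^xg(x-z)Q_j(z)e^{-z}\,dz.
\]
A term $e^{-x}$ of $g$ contributes $e^{-x}\int_0^xQ_j$ to $\phi_j$. A term $e^{-ax}$ with $a>1$ contributes
\[
P(x)e^{-x}-P(0)e^{-ax},\qquad\text{where } P=\frac{Q_j}{a-1}-\frac{Q_j'}{(a-1)^2}+\frac{Q_j''}{(a-1)^3}.
\]
For example, when $g=g_2$,
\[
\phi_0(x)=\Bigl(\frac{10}3x^3+\frac{183}7x^2+\frac{3288}{49}x+\frac{9060}{343}\Bigr)e^{-x}-\frac{9060}{343}e^{-8x}.
\]
So the only integrals required are
\[
\int_0^\infty x^ne^{-rx}dx=\frac{n!}{r^{n+1}},\qquad
\int_0^\infty x^ne^{-rx}\log x\,dx=\frac{n!}{r^{n+1}}\Bigl(\sum_{i=1}^n\frac1i-\gamma-\log r\Bigr),
\]
where $\gamma$ is Euler's constant. They give Table~\ref{constants}, in which every quantity except $\E\log X$ is rational. Both functions satisfy $\sigma^2\le\mu$.

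\begin{table}[ht]
\centering
\begin{tabular}{c|rr||c|rr}
 & \multicolumn{1}{c}{$g_1$} & \multicolumn{1}{c||}{$g_2$} & & \multicolumn{1}{c}{$g_1$} & \multicolumn{1}{c}{$g_2$}\\ \hline
$\|g\|^2$ & $94.400758$ & $3.173611$ & $\E X$ & $0.914049$ & $0.819716$\\
$8D$ & $1888.279375$ & $45.769357$ & $\E X^2$ & $1.438709$ & $1.271877$\\
$\kappa$ & $0.952514$ & $0.686755$ & $\E V$ & $1.453764$ & $1.461631$\\
$\mu$ & $0.232973$ & $0.148447$ & $\E V^2$ & $3.196997$ & $3.224478$\\
$\sigma^2$ & $0.109203$ & $0.069229$ & $\E VX$ & $1.257484$ & $1.123651$\\
 & & & $\E\log X$ & $-0.481786$ & $-0.695881$
\end{tabular}
\medskip
\caption{The Constants, to Within $10^{-6}$}\label{constants}
\end{table}

Since $U=V+(1-1/B)X$, we get, to within $10^{-5}$,
\[
(c,\omega)=\begin{cases}
(2.05798,\ 0.68552)&\text{for } g=g_1,\ B=2,\\
(2.28951,\ 0.71601)&\text{for } g=g_1,\ B=4,\\
(2.25129,\ 0.70023)&\text{for } g=g_2,\ B=4.
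\end{cases}
\]
Substituting in \eqref{final} gives Table~\ref{values}, whose five-place entries are also correct to within $10^{-5}$.

\begin{table}[ht]
\centering
\begin{tabular}{ccr|ccc|c}
$B$ & $g$ & $k$ & $\frac{k\kappa}{B(k\mu+67/42)}$ & $f(0)$ & $f(c)$ & Right side of \eqref{final}\\[3pt] \hline
2 & $g_1$ & 10 & $1.21340$ & $0.85331$ & $1.50859$ & $>3.006$\\
2 & $g_1$ & 16 & $1.43160$ & $1.32198$ & $1.77403$ & $>4.018$\\
2 & $g_1$ & 25 & $1.60473$ & $1.76661$ & $2.07584$ & $>5.060$\\
2 & $g_1$ & 37 & $1.72502$ & $2.15740$ & $2.37512$ & $>6.005$\\ \hline
4 & $g_1$ & 23 & $0.78764$ & $1.68352$ & $2.04712$ & $>3.002$\\
4 & $g_2$ & 48 & $0.94500$ & $1.97947$ & $2.25618$ & $>4.021$\\
4 & $g_2$ & 94 & $1.03791$ & $2.64404$ & $2.79445$ & $>5.014$\\
4 & $g_2$ & 191 & $1.09496$ & $3.34887$ & $3.42553$ & $>6.005$
\end{tabular}
\medskip
\caption{Lower Bounds for $\sup_TR_k(F_T)$}\label{values}
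\end{table}

For instance, in the closest case $k=23$, rounding downward throughout gives
\[
\sup_{T>0}R_{23}(F_T)\ge0.7876\,(1.3862+0.4817+0.284\cdot1.6835+0.716\cdot2.0471)>3.002.
\]
By Theorem~\ref{sono} and Lemma~\ref{kernel}, the first four rows of Table~\ref{values} prove the Elliott-Halberstam entries with $3\le\nu\le6$. The last four prove $\Gt_3\le H(23)$ and \eqref{better} unconditionally. Deleting the largest element of an admissible set shows that $H$ is strictly increasing, so the unconditional entries with $3\le\nu\le6$ follow.

For $\nu\le2$ we quote the same earlier results as \cite{GPS24}. Every admissible triple has infinitely many translates containing two sifted $E_2$-numbers \cite[Theorem 2]{GGPY}. Every admissible $10$-tuple, and under Elliott-Halberstam every admissible $5$-tuple, has infinitely many translates containing three \cite[Theorem 6 and Section 5]{GPS22}. Both papers prove these statements by counting sifted $E_2$-numbers as defined here.

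Finally, the first two columns need no sieve. The Hardy-Littlewood conjectures, as they are used in \cite{GPS24}, give infinitely many translates consisting of $E_2$-numbers for each $E_2$-admissible set, and of sifted $E_2$-numbers for each admissible set. So $G_\nu\le G(\nu+1)$ and $\Gt_\nu\le H(\nu+1)$. Equality holds because a large $E_2$-number is not divisible by a fixed product of two primes, and a large sifted one is not divisible by a fixed prime. A set of $k$ integers omitting a class modulo $4$ has diameter at least $k-1+\lfloor(k-1)/3\rfloor$. The initial segments of the $E_2$-admissible set $\{0,1,2,4,5,6,8\}$ attain this, which gives the values of $G(k)$. The numerical values of $H(k)$ are the standard tabulated ones quoted in \cite{GPS24}; see also \cite{Pol}.
\end{proof}

\end{document}
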